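\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\operatorname{OPT}}

\title{Stronger Lower Bounds for Randomized Online Scheduling\\ on Three or More Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We raise the asymptotic lower bound for randomized online makespan minimization on identical machines from $\frac{e}{e-1}+\frac1{715}\approx1.58338$ [Lin, 2026] to $1.5851$, more than doubling the gain over $\frac{e}{e-1}$.
We also prove that the classical bound $1/(1-(1-\frac1m)^m)$ is not tight for any number $m\ge3$ of machines.
This was known for $m=3$ and for very large $m$.
\end{abstract}

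\section{Introduction}\label{sec:introduction}

An online scheduler receives a list of jobs and has to put each of them on one of $m$ identical machines before it sees the next.
Its cost is the makespan, the largest total size placed on one machine.
Its competitive ratio is the worst-case ratio of its expected cost to the offline optimum.

The study of this problem began with Graham's ratio $2-\frac1m$ for the greedy rule~\cite{graham}.
After improvements by Bartal et al.~\cite{bartal} and Albers~\cite{albers99}, the deterministic upper bound for large $m$ reached $1.9201$ in work of Fleischer and Wahl~\cite{fw}.
Xiao and Tan~\cite{xt} recently raised Rudin's deterministic lower bound of $1.88$~\cite{rudin} to $1.887111$.

For randomized algorithms, Albers~\cite{albers02} achieved the ratio $1.916$.
Chen, van Vliet, and Woeginger~\cite{cvw94} and Sgall~\cite{sgall} proved the lower bound
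\[
 \sigma_m=\frac1{1-(1-\frac1m)^m},
\]
which increases to $\frac e{e-1}\approx1.58198$.
It is attained for $m=2$~\cite{bartal}, but Tich\'y~\cite{tichy} showed that it is not attained for $m=3$.
Lin~\cite{lin} obtained the first asymptotic improvement, a lower bound of $\frac e{e-1}+\frac1{715}$ for $m\ge10^8$.

\paragraph{Our Results.}
Write $R_m^*$ for the optimal randomized competitive ratio on $m$ machines.
We prove that
\[
 R_m^*>\sigma_m\quad\text{for every }m\ge3,
 \qquad\text{and}\qquad
 R_m^*\ge1.5851-\frac{13}m\quad\text{for every }m\ge100.
\]
The second bound exceeds $\frac e{e-1}+\frac1{715}$ from $m=8000$ on, and it is at least $1.585$ from $m=130\,000$ on.
Together, the two results give an absolute constant $\delta>0$ with $R_m^*\ge\sigma_m+\delta$ for all $m\ge3$.

The classical proof adds up the makespans after $m$ consecutive jobs and compares the sum with the total load.
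We call the difference the \emph{waste}.
On geometrically growing jobs, a ratio close to $\sigma_m$ leaves little room for waste, and this confines the loads to a narrow band.
A batch of equal jobs that are larger than the width of the band then opens a gap among the loads.
An algorithm that puts a job above the gap cannot return to the machines below it without waste.
This already shows that $\sigma_m$ is not tight (Section~\ref{sec:warmup}).
For the bound $1.5851$ (Section~\ref{sec:main}), we time a second, short batch so that it does not fit below the gap.

The idea of following the classical sequence by batches of equal jobs is due to Lin~\cite{lin}, as is the tradeoff between two stopping points in the first case of Lemma~\ref{lem:zero}.
The new ingredient is the return to geometric growth after the batch, together with the analysis of the waste caused by the gap.

\paragraph{Additional Related Work.}
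With preemption, the optimal ratio is exactly $\sigma_m$ for every $m$~\cite{cvw95}.
Our first result therefore shows that randomization matches preemption only on two machines.
Seiden~\cite{seiden} designed randomized algorithms for small $m$, with ratio $1.55665$ for $m=3$.
For related machines, Chen and Xiao~\cite{cx} recently proved a randomized lower bound of $e$.

\section{Preliminaries}\label{sec:preliminaries}

An input is a finite list of jobs of positive size.
We denote its optimal makespan by $\OPT(I)$, and the makespan of the algorithm under discussion by $C(I)$.
A randomized algorithm is a distribution over deterministic online algorithms, and it is $R$-competitive if $\E[C(I)]\le R\OPT(I)$ for all $I$.
The number $R_m^*$ is the infimum of such $R$.
A job \emph{starts} at the load that its machine has just before receiving it, and \emph{completes} at the load just after.
Logarithms are natural, and $x^+=\max\{x,0\}$.

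Taking expectations gives the usual averaging principle.

\begin{observation}\label{obs:avg}
Let finitely many inputs $I$ have weights $c_I\ge0$, not all zero.
If $\sum_Ic_IC(I)\ge X$ for every deterministic online algorithm, then $R_m^*\ge X/\sum_Ic_I\OPT(I)$.
\end{observation}

A \emph{window} is a block of $m$ consecutive jobs.
Fix a schedule, let $C_0$ be its makespan before the window and $C_j$ its makespan after the $j$-th job of the window, and let $L$ denote the loads at the end of the window.
The \emph{waste} of the window is $\sum_{j=1}^mC_j$ minus the sum of these loads.
The next observation, which underlies the classical bound~\cite{cvw94,sgall}, shows that the waste is nonnegative.

\begin{observation}\label{obs:match}
There is a bijection $\mu$ from the jobs of the window to the machines such that, for every $j$, either $j$ is the last job of the window on $\mu(j)$, or $\mu(j)$ receives no job of the window.
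In both cases $L(\mu(j))\le C_j$, and in the second case $L(\mu(j))\le C_0$.
\end{observation}

\begin{proof}
Match each machine that is used in the window to its last job.
Equally many jobs and machines remain, and we match them arbitrarily.
\end{proof}

\section{Warmup: Every Number of Machines}\label{sec:warmup}

For a strict inequality it is enough to understand schedules whose waste is exactly zero.

\begin{theorem}\label{thm:warmup}
For every $m\ge3$, we have $R_m^*>\sigma_m$.
\end{theorem}

Put $g=\frac m{m-1}$, so that $\sigma_m=\frac{g^m}{g^m-1}$.
Let $d$ be the least integer with $g^d>2$, and set
\[
 P=\frac{g^d}2\in(1,g],\qquad k=m+1-d,\qquad w=1-\frac{kP}m.
\]
Since $g^{m-1}>2$, we have $k\ge2$.
We will need the inequality
\begin{equation}\label{eq:key}
 wg(1+g)>P(4-g^m),
\end{equation}
which also shows that $w>0$.
For $m=3,4,5,6$, its left side exceeds $0.93$, $1.26$, $1.43$, $1.27$, while its right side is below $0.71$, $1.00$, $1.16$, $1.06$, respectively.
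For $m\ge7$, let $x=\frac1{m-1}\le\frac16$.
From $\frac1P\ge1-\log P$, $d\ge(m-1)\log(2P)$, and $\log P\le x$, we get
\[
 \frac{gw}P=g\Bigl(\frac1P-1+\frac{d-1}m\Bigr)\ge\log2-x(1+\log P)\ge0.693-x-x^2.
\]
Multiplying by $1+g=2+x$ gives $wg(1+g)/P\ge1.298-1.307x$.
On the other hand, $g^m=(1+x)^{1+1/x}>e\sqrt{1+x}\ge e(1+0.48x)$, so $4-g^m<1.282-1.304x$.
This proves~\eqref{eq:key}.

The job sequence has four parts:
small jobs of total size $mwg^{-m}$;
a first window with sizes $p_i=wg^{i-m}$, $1\le i\le m$;
a batch of $k$ jobs of size $P$;
and a second window with sizes $g^j$, $1\le j\le m$.
The small jobs have size $\frac1N$, where $N$ is a common denominator of their total size and all other sizes.
We call the jobs of the last two parts \emph{big}.
The input $I_i$ stops after the job of size $p_i$, the input $J_0$ stops after the batch, and $J_j$ stops after the job of size $g^j$.
By induction, $I_i$ has total size $mp_i$ and $J_j$ has total size $mg^j$ for $0\le j\le m$.

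In each of these inputs, the optimum equals the size of the last job.
To see this, use that size as the capacity of every machine, and suppose the big jobs have been packed.
Pack the first window backwards.
When the job of size $p_i$ is considered, the total free capacity is at least $mp_i$, so some machine has room for it.
The small jobs then fit because every free capacity is a multiple of $\frac1N$.

It remains to pack the big jobs of $J_j$.
For $j<d$ there are at most $m$ of them.
For $j=d+i$ with $i\ge0$, give each job of the second window its own machine.
Each of the $k-1-i$ empty machines can take two jobs of size $P$.
Each of the machines holding $g,\dots,g^i$ can take one, since $g^i+P\le2Pg^i=g^j$.
This gives $2k-2-i\ge k$ places unless $j=m$.
For $j=m$, the machines holding $g,\dots,g^k$ can take one each, because $g^k+P\le g^m$.
Indeed, this is an equality for $m=3$.
For $m\ge4$ we have $g^m(2-g)\ge2$, and hence $g^k+P\le1+Pg^k=1+\frac12g^{m+1}\le g^m$.

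\begin{lemma}\label{lem:zero}
If both windows have zero waste, then $C(J_0)+C(J_d)\ge4P+C(I_1)+C(I_2)$.
\end{lemma}

\begin{proof}
Let $\ell_1\le\dots\le\ell_m$ be the loads after the first window.
Zero waste means that $L(\mu(i))=C(I_i)$ for all $i$ in Observation~\ref{obs:match}, so $\ell_i=C(I_i)$.
It also means that a job of the first window that is not last on its machine completes by $C_0$, the makespan of the small jobs.
Thus every job of this window starts by $C_0\le\ell_1$, and
\[
 \ell_m\le\ell_1+w.
\]

Suppose first that some machine receives two jobs of the batch.
If the job of size $g^d=2P$ goes to a different machine, then $C(J_0)+C(J_d)\ge4P+\ell_1+\ell_2$.
If it goes to the same machine, the sum is at least $6P+2\ell_1$, which is larger.

Otherwise $P+\ell_2\le C(J_0)\le P+\ell_1+w$.
The input $J_d$ has $m+1$ big jobs, so there is a largest $j\in\{1,\dots,d\}$ such that the job of size $g^j$ joins an earlier big job.
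Then $C(J_j)\ge g^j+P+\ell_1>C(J_0)$.
If $j=d$, the lemma follows.

If $j<d$, the next job goes to a machine without a big job, so it completes by $\ell_1+w+g^{j+1}$.
This is less than $C(J_j)$, because
\[
 g^{j+1}-g^j\le\frac{2P}m<P-1+\frac{kP}m=P-w.
\]
The machine matched to this job either ends with it or has load at most $C(J_0)$.
In both cases its final load is less than $C(J_{j+1})$.
So the second window has positive waste, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:warmup}]
A positive waste is at least $\frac1N$, and $C(I_1)+C(I_2)\le2m$.
With $K=N(4P+2m)$, Lemma~\ref{lem:zero} therefore shows that every deterministic algorithm satisfies
\[
 K\sum_{i=1}^m\bigl(C(I_i)+C(J_i)\bigr)+C(J_0)+C(J_d)-C(I_1)-C(I_2)\ge Km(w+g^m)+4P.
\]
Every input has a nonnegative total weight on the left.
The same combination of the optima equals
\[
 \frac{Km(w+g^m)}{\sigma_m}+3P-wg^{-m}(g+g^2).
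\]
By Observation~\ref{obs:avg}, it suffices that $4P>\sigma_m\bigl(3P-wg^{-m}(g+g^2)\bigr)$.
After multiplication by $g^m-1$, this is~\eqref{eq:key}.
\end{proof}

\section{The Main Lower Bound}\label{sec:main}

We now arrange that a return across the gap is expensive by a constant amount.
Shortly before the machines below the gap run out, we release a second batch of equal jobs, and we count the makespan at the end of this batch once for each of its jobs.
The algorithm has three ways to respond.
It can finish the batch above the gap, which leaves low machines underused.
It can save low machines for the batch, which requires an earlier trip above the gap and back.
Or it can prepare unusually low machines in the prefix, which causes waste there.

\begin{theorem}\label{thm:main}
For every $m\ge100$, we have $R_m^*\ge1.5851-\frac{13}m$.
\end{theorem}

Numbers of jobs are now measured in units of $m$.
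We use the constants
\[
 u=0.03,\qquad n=0.042,\qquad r=0.028,\qquad h=n+r=0.07,\qquad M=0.01,
\]
\[
 H=h+M=0.08,\qquad \Lambda=\frac Hr=\frac{20}7,\qquad t=\frac M\Lambda=0.0035.
\]
With a new meaning for $w$ and $k$, let
\[
 w=n+\log1.86\approx0.6625765,\qquad k=1-w,\qquad \kappa=k-u\approx0.3074235.
\]
Put $z_0=-\kappa-1+t$, $z_1=u+\log1.86$, and $z_2=z_1+h$.
Then $\kappa+z_1=1-n$ and $\kappa+z_2=1+r$.
Job sizes follow the nondecreasing function
\[
 p(z)=\begin{cases}
 we^{z+\kappa},&z_0<z\le-\kappa\quad\text{(the prefix)},\\
 1,&-\kappa<z\le u\quad\text{(the first batch)},\\
 e^{z-u},&u<z\le z_1,\\
 2,&z_1<z\le z_2\quad\text{(the second batch)},\\
 2e^{z-z_2},&z>z_2.
 \end{cases}
\]
Let $W(z)=we^{t-1}+\int_{z_0}^zp$.
Then $W\le p$, with equality on the three exponential pieces.
In particular,
\[
 \Omega:=W(1)=p(1)=\frac{e^{0.9}}{0.93}\approx2.6447345.
\]

The sequence opens with small jobs of size at most $\frac1m$ and total size $mW(z_0)$.
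After them, job $j$ has size $p_j=p(\zeta_j)$, where $\zeta_j=z_0+\frac jm$.
For $z_0\le z\le1$, the input $I(z)$ stops after job $\lceil m(z-z_0)\rceil$.
Jobs of size at least $1$ are called \emph{big}.

\begin{lemma}\label{lem:opt}
For $m\ge100$ and $z_0<z\le1$, we have $\OPT(I(z))\le p(z+\frac1m)+\frac4m$.
\end{lemma}

\begin{proof}
Let $j$ be the last job.
We pack the input with capacity $p_j+\frac4m$, beginning with the big jobs.
If $p_j<2$, there are at most $(1-n)m+1\le m$ of them.

Otherwise let $\eta=(\zeta_j-z_2)^+\le0.29$, so that $p_j=2e^\eta\ge2+2\eta$.
Give every job larger than $1$ its own machine.
At least $(0.309-\eta)m-1$ machines stay empty, and each can take two unit jobs.
At least $m\log(1+2\eta)-1\ge1.5\eta m-1$ machines hold a job of size at most $1+2\eta$, and each can take one unit job.
This gives at least $0.47m-3\ge km+1$ places, enough for all unit jobs.

Now pack the prefix backwards.
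Since $p$ is nondecreasing, jobs $i+1,\dots,j$ have total size at most $p_j+m(W(\zeta_j)-W(\zeta_i))$.
As $W(\zeta_j)\le p_j<3$, they leave free capacity at least $mW(\zeta_i)+1$.
For a job $i$ of the prefix we have $W(\zeta_i)=p_i$, so it fits on some machine.
The case $i=0$ shows that the free capacity stays at least $1$ while the small jobs are added, so they fit as well.
\end{proof}

Fix a deterministic algorithm, and write $C(z)=C(I(z))$.
This is a nondecreasing, left-continuous step function.
To avoid rounding, we pass to a continuous schedule.
For each $\xi\in(0,1]$, take a copy of the algorithm's schedule in which job $j$ is given the \emph{time} $z=z_0+(j-1+\xi)/m$ and is shrunk to size $p(z)$.
Each machine of each copy gets mass $d\xi/m$.

The machines now have total measure $1$, and the jobs other than the small ones are identified with their times, under Lebesgue measure.
At time $z$, the average load is $W(z)$ and every load is at most $C(z)$.
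Each copy has exactly $m$ jobs in $(0,1]$.
Applying Observation~\ref{obs:match} in each copy gives a measure-preserving bijection $\mu$ from $(0,1]$ to the machines.
All sets below are finite unions of intervals.

Let $s=C(z_0)$, let $\ell$ denote the loads at time $-\kappa$, and let $B(z)$ be the load at which job $z$ starts.
The quantities
\[
 V_-=\int_{\text{machines}}(s-\ell)^+,\qquad V_+=\int_{z_0}^{-\kappa}(B(z)-s)^+\,dz
\]
control how far the loads leave the band $[s,s+w]$.

\begin{lemma}\label{lem:prefix}
We have
\begin{equation}\label{eq:prefix}
 ts+\int_{z_0}^{-\kappa}C(z)\,dz\ge w+V_-+V_+.
\end{equation}
Moreover, for $0\le\tau\le1-t$ and $\theta=we^{-\tau}$,
\begin{equation}\label{eq:top}
 \int_{\mathrm{machines}}(\ell-s-\theta)^+\le V_++E_\tau,\qquad\text{where }E_\tau=w(1-e^{-\tau})-\tau\theta.
\end{equation}
\end{lemma}

\begin{proof}
Every machine enters the prefix with load at most $s$.
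Hence $(\ell-s)^+$ is the sum of $(B(z)+p(z)-s)^+-(B(z)-s)^+$ over its prefix jobs $z$.
The first of these two terms is at most $C(z)-s$.
Integrating gives $w-s+V_-\le\int_{z_0}^{-\kappa}(C-s)-V_+$, which is~\eqref{eq:prefix}.

If $\ell>s$, the machine has a last prefix job $z$, and $(\ell-s-\theta)^+\le(B(z)-s)^++(p(z)-\theta)^+$.
Different machines have different last jobs, and $\int_{z_0}^{-\kappa}(p-\theta)^+=E_\tau$.
\end{proof}

For $-\kappa<z\le1$, define $\widehat C(z)=C(0)$ if $z\le0$, $\widehat C(z)=C(z_2)$ on the second batch, and $\widehat C(z)=C(z)$ otherwise.
Put
\[
 \omega=\int_0^1\widehat C(z)\,dz-\Omega,\qquad v(z)=s+1+p(z)-\widehat C(z).
\]
If $L$ denotes the loads at time $1$, then $\omega=\int_0^1(\widehat C(z)-L(\mu(z)))\,dz\ge0$.
Job $z$ starts by $s+1-v(z)$, so $v(z)$ is a lower bound on how far below the upper edge of the gap it starts.
On the second batch, $v$ has the constant value $v_*=s+3-C(z_2)$.

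\begin{lemma}\label{lem:main}
The quantity $Z=\omega+\Lambda V_-+V_++M(1-v_*)$ is at least $0.0215$.
\end{lemma}

\begin{proof}
Assume that $Z<0.0215$.
Since $1-v_*\ge-s$ and $s\le w+V_-$, we have $Z\ge\omega+(\Lambda-M)V_--Mw$.
Consequently,
\[
 \omega<0.03,\qquad V_-<0.01,\qquad s<1.
\]
We first bound $Z$ by charges on the big jobs, and then estimate these charges in three cases.
Call a big job \emph{fresh} if it is the first big job on its machine, and \emph{stacked} otherwise.

\paragraph{Exceptional machines.}
A machine is \emph{exceptional} if it has at least two big jobs but no job in $(0,1]$.
Let $x$ be the measure of these machines, and let $T\ge0$ be the earliest time such that the fresh jobs in $(0,T]$ have measure $x$.
We claim that $T$ exists and $T\le\kappa$.

This is clear if $x=0$.
If $x>0$, then $C(0)\ge2$.
In that case no machine has three big jobs at time $\kappa$, since otherwise $\omega\ge2\kappa+3(1-\kappa)-\Omega>0.04$.
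So the fresh jobs in $(-\kappa,\kappa]$ have measure at least $\kappa$.
Those in $(-\kappa,0]$ have measure at most $\kappa-x$, which proves the claim.
Note also that the stacked jobs up to time $T$ have measure at least $x+(T-x)=T$.

\paragraph{Charges.}
Choose $\tau\in[0,1-t]$, and put $\theta=we^{-\tau}$ and $G=1-\theta$.
A fresh job $z>T$ is charged $(G-v(z))^+$.
The second big job on a machine is charged $\Lambda(s-\ell)^+$, where $\ell$ refers to that machine.
Other jobs are not charged.

Every stacked job $z$ is charged at least $\Lambda v(z)^+$.
Indeed, a second big job starts at $\ell+1$ or higher, so $s-\ell\ge v(z)$.
A later one starts at $2>s+1$ or higher, so $v(z)<0$.
The charges of the stacked jobs total at most $\Lambda V_-$.

Let $\nu$ be the measure of the machines that have no big job at time $1$.
We show that
\begin{equation}\label{eq:charge1}
 Z\ge(\text{total charge})+\nu(G-0.04)+M(1-v_*)-E_\tau.
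\end{equation}
For $z\in(0,1]$, put
\[
 f(z)=(G-v(z))^+=(\widehat C(z)-p(z)-s-\theta)^+,\qquad
 \Delta(z)=\widehat C(z)-L(\mu(z))+(\ell(\mu(z))-s-\theta)^+.
\]
Then $\Delta\ge0$, and $\int_0^1\Delta\le\omega+V_++E_\tau$ by~\eqref{eq:top}.
\begin{itemize}
\item If $\mu(z)$ has exactly one big job, that job is $z$ or a unit job. Hence $L(\mu(z))\le\ell(\mu(z))+p(z)$, and $\Delta(z)\ge f(z)$.
\item If $\mu(z)$ has no big job, then $\Delta(z)\ge\widehat C(z)-s-\theta\ge f(z)+G-0.04$.
For $f(z)>0$, the last step follows from $p(z)\ge1$.
For $f(z)=0$, it follows from $C(0)\ge s+0.96$.
This holds because either two unit jobs share a machine at time $0$, or the unit jobs occupy measure $\kappa$ and $C(0)\ge s+1-V_-/\kappa$.
\item If $z$ is fresh and $\mu(z)$ has at least two big jobs, then $\mu(z)$ is exceptional.
Thus $\Delta(z)\ge\widehat C(z)-C(0)\ge f(z)-f_0(z)$, where $f_0(z)=(C(0)-p(z)-s-\theta)^+$.
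\end{itemize}
The jobs in the last item are fresh and have measure at most $x$.
The function $f_0$ is nonincreasing and at most $f$.
So its integral over these jobs is at most the integral of $f$ over the fresh jobs in $(0,T]$, which are not charged.
This proves~\eqref{eq:charge1}.

We also have the variant
\begin{equation}\label{eq:charge2}
 Z\ge(\text{charge of the jobs up to time }z_2)+M(1-v_*)^+-E_\tau.
\end{equation}
Only the case $v_*>1$ needs an argument.
In that case, all jobs of the second batch start below $s<1$, so they are fresh, and their machines satisfy $s-\ell\ge v_*-1$.
These machines have no stacked job up to time $z_2$, and they contribute a further $\Lambda h(v_*-1)\ge M(v_*-1)$ to $\Lambda V_-$.

\paragraph{The speed of $v$.}
The function $v-p$ is nonincreasing.
On each of $[u,z_1]$ and $[z_2,1]$, the function $v$ therefore jumps only downwards, and between jumps its derivative is $p$.
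Suppose that, within one of these intervals, $v$ passes from at most $\alpha$ to at least $\beta>\alpha$, and that $p(z)\le\pi$ whenever $\alpha\le v(z)\le\beta$.
Then, for every continuous $\psi\ge0$, the integral over that interval satisfies
\begin{equation}\label{eq:speed}
 \int\psi(v(z))\,dz\ge\frac1\pi\int_\alpha^\beta\psi(y)\,dy.
\end{equation}
By continuity, $\alpha$ and $\beta$ may also be an infimum and a supremum that are not attained.
We will often use $\int_0^\xi\min\{\xi-y,\Lambda y\}\,dy=\xi^2/2.7$.
Let $n_1$ be the measure of the fresh jobs in the second batch.

\paragraph{Case 1: $n_1\le n$.}
Take $\tau=n$ and $v_0=v_*^+$.
The second batch has stacked jobs of measure at least $r$, so its charge is at least $Hv_0+n_1(G-v_0)$.
At time $z_1$, machines of measure at least $n$ have no big job.
We can therefore write $n=n_1+n_2+n_3$, where $0\le n_3\le\nu$ and $n_2\ge0$ is at most the measure of the fresh jobs after $z_2$.

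Let $\xi=\bigl(\min\{G,\sup_{z_2<z\le1}v(z)\}-v_0\bigr)^+$.
Every job after $z_2$ is charged at least $\min\{(v_0+\xi-v)^+,\Lambda(v-v_0)^+\}$, and a fresh one is charged at least $G-v_0-\xi$ more.
By~\eqref{eq:speed} with $\pi=\Omega$, these jobs are charged at least
\[
 n_2(G-v_0-\xi)+\frac{\xi^2}{2.7\,\Omega}\ge n_2(G-v_0)-0.675\,\Omega n_2^2.
\]
Since $0.675\,\Omega n>0.04$ and $H\ge n+M$, inequality~\eqref{eq:charge1} gives
\begin{align*}
 Z&\ge Hv_0+n(G-v_0)-0.675\,\Omega n^2+M(1-v_0)-E_n\\
 &\ge M+n-w(1-e^{-n})-0.675\,\Omega n^2>0.052-0.02726-0.00315>0.0215.
\end{align*}

\paragraph{Case 2: $n_1>n$, and either $T\le u$ or the stacked jobs in $(T,z_2]$ have measure at least $r$.}
Take $\tau=h$, so that $G>0.38221$ and $E_h<0.00155$.
Let $T'=\max\{T,u\}$, and let $v_0$ be the infimum of $v^+$ on $[T',z_2]$.

Among the stacked jobs up to time $z_2$, those with $v^+\ge v_0$ have measure at least $r$.
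For $T>u$ this is the assumption.
For $T\le u$, it holds because the big jobs up to $z_2$ have measure $1+r$ and $v$ is nonincreasing on $(-\kappa,u]$.
Set aside $\Lambda v_0$ from the charge of each such job, for a total of at least $Hv_0$.
Every job in $(T',z_1]$ keeps a charge of at least $\psi(v)$, where
\[
 \psi(y)=\min\{(G-y)^+,\Lambda(y-v_0)^+\}.
\]
So~\eqref{eq:charge2} gives
\[
 Z+E_h\ge Hv_0+n_1(G-v_*)^++(h-n_1)\Lambda(v_*^+-v_0)+M(1-v_*)^++\int_{T'}^{z_1}\psi(v(z))\,dz.
\]
The right side is linear in $n_1\in[n,h]$, so we only need to bound it at the two endpoints.
At $n_1=n$, it is at least $Hv_*^++n(G-v_*)+M(1-v_*)\ge M+nG>0.026$, which suffices.

At $n_1=h$, let $b=v_*-2h$.
Since $p$ jumps by $2h$ at $z_1$, we have $v(z_1)\ge b$.
Thus, if $b>v_0$, the function $v$ passes from $v_0$ to $b$ within $[T',z_1]$.

Suppose first that $b\le G$, and put $\varphi(y)=h(G-2h-y)^++M(1-2h-y)^+$.
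We have $Hv_0+\varphi(v_0)\ge\varphi(0)$, and $\varphi$ is nonincreasing.
By~\eqref{eq:speed} with $\pi=1.86$, the right side is at least
\[
 \varphi(0)-\int_{v_0}^{\max\{v_0,b\}}\Bigl(-\varphi'(y)-\frac{\psi(y)}{1.86}\Bigr)^+dy.
\]
The integrand is at most
\[
 \Bigl(H-\frac{\Lambda(y-v_0)}{1.86}\Bigr)^++\Bigl(-\varphi'(y)-\frac{G-y}{1.86}\Bigr)^+.
\]
The first term contributes at most $0.93Hr<0.00209$.
In the second term, $-\varphi'(y)$ is $H$ for $y<G-2h$ and $M$ for $G-2h<y\le G$.
This term therefore contributes at most $(1.86H-2h)^2/3.72+0.93M^2<0.00012$.
As $\varphi(0)>0.02555$, the resulting lower bound on $Z$ is
\[
 0.02555-0.00209-0.00012-0.00155>0.0215.
\]

Now suppose that $b>G$.
If $z\le z_1$ and $v(z)\le G$, then $\widehat C(z)\le C(z_2)$ implies
\[
 p(z)\le2-v_*+G\le\pi:=1+G+(1-v_*)^+.
\]
By~\eqref{eq:speed}, the right side is at least
\[
 Hv_0+\frac{((G-v_0)^+)^2}{2.7\pi}+M(1-v_*)^+\ge HG-0.675H^2\pi+M(1-v_*)^+.
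\]
Since $0.675H^2=0.00432<M$, the resulting lower bound on $Z$ is at least $HG-0.00432(1+G)-E_h>0.023$.

\paragraph{Case 3: $T>u$, and the stacked jobs in $(T,z_2]$ have measure less than $r$.}
Put $a=T-u\le\kappa-u$.
We will use $\tau=0.085$ or $\tau=0.22$, so $G<0.47$.
Call a job after $T$ \emph{cheap} if it is stacked and $v<0.13$.
Every other job after $T$ is charged at least $G-v$, because $0.13(\Lambda+1)>G$.

Consider the earliest non-cheap jobs after $T$, of total measure $\tau$.
They arrive by time $T+r+\tau<z_1$.
Suppose that one of them, $z$, is preceded by measure $\xi$ of the others, so that $z\le T+r+\xi$.
Going back from $z$ to the most recent cheap job, or to $T$, we find $z'\in[z-\xi,z]$ with $v(z')\le v_1:=\max\{0.13,v(T)\}$.
Hence
\[
 v(z)\le v_1+p(z)-p(z')\le v_1+e^{a+r}(e^\xi-1).
\]
Let $Q$ be the charge of the stacked jobs up to time $T$.
Integrating over $\xi$ and using~\eqref{eq:charge2}, we obtain
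\begin{equation}\label{eq:early}
 Z\ge Q+\tau(1-v_1)-w(1-e^{-\tau})-e^{a+r}(e^\tau-1-\tau).
\end{equation}
If $v_1=0.13$, then $\tau=0.22$ gives $Z>0.1914-0.1309-0.0355=0.025$.
So assume that $v_1=v(T)=s+1+e^a-C(T)$.

Since $T>0$, we have $x>0$, and no machine has three big jobs at time $T$.
The machines with two big jobs at that time thus have measure at least $T$, and they hold big jobs of measure at least $2T$.
For $0\le y\le a$, the big jobs of size at most $e^y$ have measure $k+y$.
Put $c=2T-k$, and list the big jobs on these machines by decreasing size.
The job at position $\xi$ in this list then has size at least $1+(c-\xi)^+$.

If $\tau/\Lambda\le T$, choose measure $\tau/\Lambda$ of these machines that together contain the list up to position $\tau/\Lambda$.
On each of them, $s-\ell$ is at least $s-C(T)$ plus the sizes of its two big jobs.
Hence
\[
 Q\ge\tau(s+2-C(T))+\Lambda\int_0^{\tau/\Lambda}(c-\xi)^+\,d\xi,
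\]
and~\eqref{eq:early} becomes
\[
 Z\ge2\tau-w(1-e^{-\tau})-e^a\bigl(\tau+e^r(e^\tau-1-\tau)\bigr)+\Lambda\int_0^{\tau/\Lambda}(c-\xi)^+\,d\xi.
\]

If $T\le0.077$, take $\tau=0.085$.
Then $\tau/\Lambda<u<T$ and $a\le0.047$, so $Z>0.17-0.0540-0.0931>0.0215$.

If $T>0.077$, take $\tau=0.22$, for which $\tau/\Lambda=0.077$.
Using $a=\frac k2-u+\frac c2$, we get
\[
 Z\ge0.30915-0.28355\,e^{c/2}+\Lambda\int_0^{0.077}(c-\xi)^+\,d\xi.
\]
For $c\le0$, this is at least $0.0256$.
For $0\le c\le0.077$, we have $e^{c/2}\le1+0.51c$, so it is at least $0.0256-0.1447c+\frac{10}7c^2>0.0219$.
For $0.077\le c\le2\kappa-k<0.28$, its derivative $0.22-0.141775\,e^{c/2}$ is positive, so the same bound holds.

The three cases are exhaustive, and each contradicts $Z<0.0215$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiply~\eqref{eq:prefix} by $\Lambda$, and recall that $\Lambda t=M$ and $C(z_2)=s+2+(1-v_*)$.
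The terms involving $s$ cancel, and Lemma~\ref{lem:main} yields
\[
 \Lambda\int_{z_0}^{-\kappa}C(z)\,dz+\int_0^1\widehat C(z)\,dz+MC(z_2)
 \ge\Lambda w+\Omega+2M+Z>4.5793.
\]
The left side is a nonnegative combination of the makespans of finitely many inputs, with weights that do not depend on the algorithm.

By Lemma~\ref{lem:opt}, the same combination of their optima is at most
\[
 \Lambda w(1-e^{t-1})+\bigl(\Omega-(1-u)\bigr)+2M+\frac{22}m<2.88895+\frac{22}m.
\]
Here the terms $\frac4m$ contribute at most $4(\Lambda+1+M)/m$.
Shifting the argument of $p$ by $\frac1m$ contributes at most $(\Lambda+2.7+2.1H)/m$.
By Observation~\ref{obs:avg},
\[
 R_m^*\ge\frac{4.5793}{2.88895+22/m}\ge1.5851-\frac{13}m.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The classical bound $\sigma_m$ is the optimal randomized ratio for two machines and for no larger number, and for many machines the ratio is at least $1.585$.
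Both results come from a gap among the machine loads that cannot be crossed without waste.
We have not determined the optimal ratio, and the distance to the upper bound of $1.916$~\cite{albers02} is still large.
The gain in Theorem~\ref{thm:warmup} is also tiny for small $m$.
It remains open whether the asymptotic ratio exceeds $1.6$, and what the exact ratio is for three machines.

\begin{thebibliography}{99}
\bibitem{albers99} S.~Albers. Better bounds for online scheduling. \emph{SIAM J. Comput.}, 29:459--473, 1999.
\bibitem{albers02} S.~Albers. On randomized online scheduling. In \emph{Proc. STOC}, pages 134--143, 2002.
\bibitem{bartal} Y.~Bartal, A.~Fiat, H.~Karloff, and R.~Vohra. New algorithms for an ancient scheduling problem. \emph{J. Comput. Syst. Sci.}, 51:359--366, 1995.
\bibitem{cvw94} B.~Chen, A.~van Vliet, and G.~J. Woeginger. A lower bound for randomized on-line scheduling algorithms. \emph{Inf. Process. Lett.}, 51:219--222, 1994.
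\bibitem{cvw95} B.~Chen, A.~van Vliet, and G.~J. Woeginger. An optimal algorithm for preemptive on-line scheduling. \emph{Oper. Res. Lett.}, 18:127--131, 1995.
\bibitem{cx} T.~Chen and J.~Xiao. Improved bounds for online makespan scheduling on related machines. arXiv:2611.38415, 2026.
\bibitem{fw} R.~Fleischer and M.~Wahl. On-line scheduling revisited. \emph{J. Sched.}, 3:343--353, 2000.
\bibitem{graham} R.~L. Graham. Bounds for certain multiprocessing anomalies. \emph{Bell Syst. Tech. J.}, 45:1563--1581, 1966.
\bibitem{lin} J.~Lin. An improved lower bound for randomized online scheduling. arXiv preprint, November 2026.
\bibitem{rudin} J.~F. Rudin III. \emph{Improved Bounds for the On-line Scheduling Problem}. PhD thesis, University of Texas at Dallas, 2001.
\bibitem{seiden} S.~S. Seiden. Online randomized multiprocessor scheduling. \emph{Algorithmica}, 28:173--216, 2000.
\bibitem{sgall} J.~Sgall. A lower bound for randomized on-line multiprocessor scheduling. \emph{Inf. Process. Lett.}, 63:51--55, 1997.
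\bibitem{tichy} T.~Tich\'y. Randomized on-line scheduling on three processors. \emph{Oper. Res. Lett.}, 32:152--158, 2004.
\bibitem{xt} J.~Xiao and Z.~Tan. Improved lower bounds for online parallel machine scheduling. arXiv:2611.32565, 2026.
\end{thebibliography}

\end{document}
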